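# Prediction of stable processes from an exactly observed extreme past

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(Y,W)$ be an $\alpha$-stable vector, such as the observed past and the future of an aggregated stable moving average. Fries found the weak limit of its shape given that $Y$ is large and that the direction of $Y$ lies in a set of positive spectral mass. We approximate the law of $W$ given the exact value $Y=y$. The approximation holds in total variation, at a polynomial rate, uniformly in the direction of $y$ and in the forecast horizon. It covers directions with no spectral mass, and it needs neither representability nor any regularity of the spectral measure. The forecast is an explicit mixture of sparse least-squares extrapolations. The proof also gives uniform asymptotics and two-sided bounds for stable densities with an arbitrary spectral measure.

## 1. Known results and what is new

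Let $0<\alpha<2$ and consider the aggregated moving average
$$Z_l=\sum_{j=1}^J\sum_{k\in\mathbb Z}d_{j,k}\,\varepsilon_{j,l+k}.\tag{1}$$
The innovations are independent and $\alpha$-stable, with unit scale and skewness $\beta_j$. Each coefficient sequence is non-zero, and the series converge. Put $Y=(Z_{1-n},\dots,Z_0)$, $W=(Z_1,\dots,Z_h)$ and $X=(Y,W)$.

Fries [F1, Propositions 2.2 and 4.1] computed
$$\lim_{x\to\infty}P\big(X/\|Y\|\in A\ \big|\ \|Y\|>x,\ Y/\|Y\|\in V\big)\tag{2}$$
when $V$ has positive spectral mass and $X$ satisfies a representability condition; see also [TFT]. He asked how to choose $V$ for an observed path, how large the error is, and how the future varies around the predicted pattern [F1, Remark 4.2 and §6.2].

The closest other results known to me are the following.

* Tail process theory [BS, MS, GLR] gives weak limits of the type (2) without representability. Fluctuations around the atoms of finite linear factor models are described in [ADS]. These results condition on threshold exceedances and involve one large shock.
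* For exact conditioning there are formulas in special models, such as the Cauchy AR(1) [GZ]. Conditional moments given one observation, and limiting crash odds, are obtained in [F2].
* Hiraba [H1, H2] found the asymptotics of stable densities along fixed directions for finitely supported spectral measures. Watanabe [W] gave upper and lower estimates for more general ones, with the exact order in several classes.
* Forsström and Steif [FS] estimated $P(Y\in xE)$ for symmetric $Y$ and sets $E$ requiring several large shocks. They note that the density asymptotics are not known to be uniform, even for finite support.

The main new result is Theorem 1. It describes the law of $W$ given $Y=y$, so there is no set $V$ to choose. It gives a rate and the fluctuations, and it applies where (2) reads $0/0$.

Splitting off a compound Poisson part is a standard device [H1, W]. The new tool is Lemma 6, which applies the elimination step of Carathéodory's theorem to convolution powers of the Lévy measure.

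## 2. Results

### Setting

Let $X=(Y,W)\in\mathbb R^n\times\mathbb R^h$ be any $\alpha$-stable vector, and let $|\cdot|$ be the Euclidean norm. On $\{y\ne0\}$, the Lévy measure of $X$ is the image of
$$t^{-1-\alpha}\,dt\ \gamma(d\theta,db),\qquad t>0,$$
under $(t,\theta,b)\mapsto t(\theta,b)$. Here $\gamma$ is a finite measure on the cylinder $S^{n-1}\times\mathbb R^h$, whose points we call *patterns*. Up to a constant, $\gamma$ is Fries's measure. His representability condition excludes Lévy mass on $\{y=0\}$, which we allow.

Let $\sigma$ be the $\theta$-marginal of $\gamma$, and assume that its support spans $\mathbb R^n$. Then $Y$ has a continuous density $p$. Where $p(y)>0$, let $K_y$ be the weakly continuous version of the law of $W$ given $Y=y$, constructed in §3.

Let $\mathcal K$ be the interior of the convex cone generated by $\operatorname{supp}\sigma$. From now on, $V$ is any compact subset of $S^{n-1}\cap\mathcal K$. Unless stated otherwise, **constants $c,C>0$ depend only on $V$ and the law of $Y$**. In particular, they do not depend on $h$.

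In model (1), let $(u,w)$ be the coefficient vector in $X$ of an innovation $\varepsilon_{j,k}$. If $u\neq0$, it gives $\gamma$ atoms at $\pm(u,w)/|u|$ with masses proportional to $(1\pm\beta_j)|u|^\alpha$. For each $j$ these vectors $u$ span $\mathbb R^n$. Otherwise a non-zero trigonometric polynomial would annihilate the Fourier transform of $(d_{j,k})_k\in\ell^2$, forcing the sequence to vanish.

Thus the spanning assumption always holds for (1). **If some $|\beta_j|<1$, we may take $V=S^{n-1}$.**

### The forecast

An *explanation* is a tuple $\omega=((\theta_i,b_i))_{i\le k}$ of $1\le k\le n$ patterns with linearly independent $\theta_i$. Give the set of explanations the finite measure $M=\sum_{k=1}^n\gamma^{\otimes k}/k!$.

Let $\Theta$ and $B$ be the matrices with columns $\theta_i$ and $b_i$, and set
$$F=\operatorname{range}\Theta,\qquad \Theta^+=(\Theta^{\mathsf T}\Theta)^{-1}\Theta^{\mathsf T},\qquad \operatorname{vol}\Theta=\det(\Theta^{\mathsf T}\Theta)^{1/2}.$$
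Let $\ell_i\in(0,1]$ be the distance from $\theta_i$ to the span of the other $\theta_j$. The $i$th row of $\Theta^+$ has norm $1/\ell_i$, so
$$|(\Theta^+u)_i|\le |u|/\ell_i.\tag{3}$$
Regressing $y$ on $\Theta$ gives coefficients $z=\Theta^+y$ and residual $e=y-\Theta z$.

Put $N=n(1+\alpha)$ and $\kappa=1+(2N+1)/\alpha$, and fix $R>2$. Call $\omega$ *significant* for $y$ if
$$z_i\ell_i\ge (R+|e|)^\kappa\qquad\text{for all }i.$$
Let $\Omega_y$ be the set of *minimal* significant explanations, meaning those with no significant proper sub-tuple. Define
$$p_F(y)=\int_{y+F}p,\qquad \lambda_y(\omega)=\frac{p_F(y)}{\operatorname{vol}\Theta}\prod_{i=1}^k z_i^{-1-\alpha},\qquad Q_R(y)=\int_{\Omega_y}\lambda_y\,dM.$$
Here $p_F(y)$ is the density at $e$ of the projection of $Y$ on $F^\perp$.

The forecast $K_y^R$ is the law of the output of the following procedure.

1. Draw $\omega\in\Omega_y$ with law $\lambda_y\,dM/Q_R(y)$.
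2. Draw a copy $(Y',W')$ of $X$ conditioned on $Y'\in y+F$. That is, $Y'$ has density $p/p_F(y)$ on $y+F$, and $W'$ has law $K_{Y'}$ given $Y'$.
3. Output $Bz+(W'-B\Theta^+Y')$.

If $k=n$, then $p_F=1$ and step 2 involves no conditioning. Otherwise it conditions an $(n-k)$-dimensional vector on the much smaller value $e$, with $|e|\le|y|^{1/\kappa}$.

**Theorem 1.** *There is $L=L(n,\alpha)$ such that, whenever $R\ge C$, $|y|\ge R^L$ and $y/|y|\in V$,*
$$d_{TV}(K_y,K_y^R)+\Big|\frac{Q_R(y)}{p(y)}-1\Big|\le\frac CR.$$
*The choice $R=|y|^{1/L}$ gives the uniform error $C|y|^{-1/L}$. Moreover, with probability at least $1-C'/R$,*
$$|W'-B\Theta^+Y'|\le R^{-1}\Big(|y|+\sum_iz_i|b_i|\Big),\tag{4}$$
*where $C'$ depends on $V$ and the law of $X$.*

The exponent $1/L$ is explicit but not optimized.

### Limits along rays

The *rank* of $v\ne0$ is the least $k$ such that $v$ is a non-negative combination of $\theta_1,\dots,\theta_k$ on a set of positive $\sigma^{\otimes k}$-measure. Every non-zero $v\in\mathcal K$ has rank at most $n$, by Step 1 of the proof of Lemma 7.

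**Theorem 2.** *Let $v\in\mathcal K\setminus\{0\}$ have rank $r$. Suppose that $\sigma$ has finite support, or that*
$$\int\operatorname{dist}\big(v,\operatorname{span}(\theta_1,\dots,\theta_{r-1})\big)^{-r(1+\alpha)}\,d\sigma^{\otimes(r-1)}<\infty.\tag{D}$$
*(Condition (D) is automatic for $r=1$.) Fix $a\in\mathbb R^n$. On the set $\Omega(v)$ of explanations with $r$ patterns and $v=\Theta\zeta$ for some $\zeta\in(0,\infty)^r$, put*
$$\lambda(\omega)=\frac{p_F(a)}{\operatorname{vol}\Theta}\prod_i\zeta_i^{-1-\alpha}.$$
*Then, as $x\to\infty$,*
$$x^{r(1+\alpha)}p(xv+a)\to\int_{\Omega(v)}\lambda\,dM\in(0,\infty),$$
$$d_{TV}\Big(K_{xv+a},\ \operatorname{Law}\big(xB\zeta+W'+B\Theta^+(a-Y')\big)\Big)\to0.$$
*Here $\omega$ has law proportional to $\lambda\,dM$, and $(Y',W')$ is a copy of $X$ conditioned on $Y'\in a+F$. In particular, given $Y=xv+a$, the path $W/x$ converges in law to $B\zeta$.*

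For finite support, the density asymptotics along rays go back to Hiraba.

**Corollary 3.** *Suppose the coefficients in (1) decay geometrically, as for aggregated ARMA processes. In the cone generated by any $k$ linearly independent atoms of $\sigma$, Lebesgue-almost every $v$ has rank $k$ and satisfies (D). In particular, Theorem 2 holds with $r=n$ for almost every $v\in\mathcal K$.*

### Densities and threshold conditioning

Let $f(t)=\min(1,t^{-1-\alpha})$ for $t\ge0$, and $f(t)=0$ for $t<0$. Let $\mu$ be the image of $f(t)\,dt\,\sigma(d\theta)$ under $(t,\theta)\mapsto t\theta$, and put $m=\sum_{k=0}^n\mu^{*k}$. Write $\mathbb B(y,\delta)$ for a closed ball.

**Theorem 4.** *For $y/|y|\in V$ and $|y|\ge C$,*
$$c\,m(\mathbb B(y,1))\le p(y)\le C\,m(\mathbb B(y,1)),\qquad |\nabla p(y)|\le Cp(y).$$

For Fries's own conditioning, a simpler one-big-jump argument in the spirit of [AL] gives the optimal rate. It needs only $\sigma\ne0$.

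**Proposition 5.** *Fix a norm $\|\cdot\|$ on $\mathbb R^n$. Let the law of $\Xi$ be the normalized restriction of the Lévy measure of $X$ to $\{\|y\|>1\}$, and let $X'$ be an independent copy of $X$. For $x\ge1$,*
$$d_{TV}\big(\operatorname{Law}(X\mid\|Y\|>x),\ \operatorname{Law}(x\Xi+X')\big)\le C\,E\min(1,\|Y\|/x),$$
*where $C$ may depend on the norm. The bound has order $x^{-\min(\alpha,1)}$ if $\alpha\ne1$ and $x^{-1}\log x$ if $\alpha=1$. These orders cannot be improved in general.*

Dividing by $x$ and projecting on the cylinder recovers (2).

## 3. Shocks and the exchange inequality

### The conditional law

Write
$$X=X^0+\sum_{(t,\theta,b)\in\Pi}t(\theta,b).$$
Here $\Pi$ is a Poisson process with finite intensity $f(t)\,dt\,\gamma(d\theta,db)$, and $X^0=(Y^0,W^0)$ is an independent infinitely divisible vector. A point $(t,\theta,b)$ of $\Pi$ is a *shock of size* $t$. Let $\Pi_\rho$ be the set of shocks larger than $\rho$.

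Put $\Psi(s,v)=-\log|Ee^{i(s\cdot Y^0+v\cdot W^0)}|$. The spanning assumption gives $\Psi(s,0)\ge c|s|^\alpha-C$. The Lévy measure of $Y^0$ is supported in the unit ball, so its characteristic exponent has polynomially bounded derivatives of all orders. Hence $Y^0$ has a Schwartz density $q$, and
$$p=e^{-\mu(\mathbb R^n)}\,q*\sum_{k\ge0}\mu^{*k}/k!.\tag{5}$$

The inequality $1-\cos(a+b)\le2(1-\cos a)+2(1-\cos b)$ gives $\Psi(s,v)\ge\frac12\Psi(s,0)-\Psi(0,v)$. Fourier inversion in $s$ of the characteristic function of $X^0$ therefore gives a jointly continuous function of $(u,v)$. For almost every $u$ it equals $q(u)E[e^{iv\cdot W^0}\mid Y^0=u]$. By Lévy's continuity theorem, it is for every $u$ the Fourier transform of a measure $q(u,dw)$ of mass $q(u)$, weakly continuous in $u$.

With $\Sigma=\sum_\Pi t\theta$, define $P_y$ by
$$p(y)\,E_yH(\Pi,Y^0,W^0)=E\int H(\Pi,y-\Sigma,w)\,q(y-\Sigma,dw).$$
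We read $p(y)E_y$ as zero when $p(y)=0$. Then $P_y$ is a version of the conditional law given $Y=y$. Let $K_y$ be the law of $W$ under $P_y$. By dominated convergence, $p(y)K_y$ is weakly continuous.

For $S\subset\Pi$, put $X_{-S}=(Y_{-S},W_{-S})=X-\sum_St(\theta,b)$. The multivariate Mecke formula [LP, Chapter 4] gives, for every $y$ and every measurable $H\ge0$,
$$p(y)E_y\sum_{\substack{S\subset\Pi\\ \#S=k}}H(S,\Pi\setminus S,X_{-S})
=\frac1{k!}\iint p(u)\,E_uH(S,\Pi,X)\prod_if(t_i)\,dt\,d\gamma^{\otimes k}.\tag{6}$$
On the right, $S=\{(t_i,\theta_i,b_i)\}_{i\le k}$ and $u=y-\Theta t$. When the $\theta_i$ are linearly independent, we can integrate over $u\in y+F$ instead, using
$$t=z-\Theta^+u,\qquad dt=du/\operatorname{vol}\Theta.\tag{7}$$

### Eliminating a shock

For vectors $\xi_1,\dots,\xi_k$, define their *separation*
$$\operatorname{sep}(\xi)=\min_i\operatorname{dist}\big(\xi_i,\operatorname{span}(\xi_j:j\ne i)\big).$$
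It vanishes exactly when the vectors are linearly dependent. The separation of a set of shocks is that of their vectors $t\theta$, and $\operatorname{sep}(\emptyset)=\infty$.

**Lemma 6 (exchange inequality).** *Let $k\ge1$ and $\rho,D\ge0$. Let $g,\bar g\ge0$ be Borel functions with $g(u')\le\bar g(u)$ whenever $|u-u'|\le D$. Then*
$$\int_{\{\min_i|\xi_i|>\rho,\ \operatorname{sep}(\xi)\le D\}}g\Big(\sum_i\xi_i\Big)\,\mu^{\otimes k}(d\xi)\le k^22^{k(1+\alpha)}\,\mu\{|\xi|>\rho\}\int\bar g\,d\mu^{*(k-1)}.$$

*Proof.* At the cost of a factor $k$, assume that the minimum defining the separation is attained at $i=1$. Write $\xi_i=t_i\theta_i$ and fix the directions. Choose $a\in\mathbb R^k$ with $a_1=1$ that minimizes $|\Theta a|$. On the domain of integration, $t_1|\Theta a|\le D$.

Let $j$ minimize $t_j/|a_j|$ among the indices with $a_j\ne0$, and put $s=t-(t_j/a_j)a$. Then
$$s_j=0,\qquad 0\le s_i\le2t_i,\qquad|\Theta s-\Theta t|\le t_1|\Theta a|\le D.$$
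Hence $g(\Theta t)\le\bar g(\Theta s)$ and $f(t_i)\le2^{1+\alpha}f(s_i)$.

For fixed $j$, the map $t\mapsto(t_j,(s_i)_{i\ne j})$ is a shear with Jacobian one. So the integral over $t$ is at most
$$2^{k(1+\alpha)}\int_\rho^\infty f(t)\,dt\ \sum_{j=1}^k\int\bar g\Big(\sum_{i\ne j}s_i\theta_i\Big)\prod_{i\ne j}f(s_i)\,ds_i.$$
This bound does not involve $a$. Integrate it against $\sigma^{\otimes k}$. ∎

Any $n+1$ vectors in $\mathbb R^n$ have separation zero. Taking $k=n+1$ and $\rho=D=0$ gives $\mu^{*(n+1)}\le C\mu^{*n}$ as measures. Iterating and using (5),
$$m*m\le Cm,\qquad\sum_{k\ge0}\mu^{*k}/k!\le Cm,\qquad c\,q*m\le p\le C\,q*m.\tag{8}$$

## 4. Uniform estimates

Put $N'=N+n+1$ and $[g]=\sup_u(1+|u|)^{N'}|g(u)|$.

**Lemma 7.** *Let $g_0\ge0$ be a Borel function that is bounded away from zero on some ball. For $y/|y|\in V$, $|y|\ge C$ and every Borel $g$,*
$$g_0*m(y)\ge c|y|^{-N},\qquad|g|*m(y)\le C[g]\ g_0*m(y).$$
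*The constants may depend on $g_0$.*

*Proof.* Choose $\eta\in(0,\frac12)$ such that the closed $2\eta$-neighbourhood of $V$ in $\mathbb R^n$ lies in $\mathcal K$. Put $\mathcal V=\{sv:s\ge0,\ \operatorname{dist}(v,V)\le\eta\}$.

*Step 1.* We show that for $0<\delta\le1$,
$$m(\mathbb B(u,\delta))\ge c_\delta(1+|u|)^{-N},\qquad u\in\mathcal V.\tag{9}$$
By compactness, the $2\eta$-neighbourhood lies in $A\operatorname{conv}(0,\theta^0_1,\dots,\theta^0_{n_0})$ for some $A>0$ and some points $\theta_i^0\in\operatorname{supp}\sigma$. Consider the tuples with $|\theta_i-\theta_i^0|\le\eta/A$ for all $i$. They form a set of positive $\sigma^{\otimes n_0}$-measure. For each of them, comparing support functions shows that $A\operatorname{conv}(0,\theta_1,\dots,\theta_{n_0})$ contains the $\eta$-neighbourhood of $V$.

So each $u\in\mathcal V$ equals $\sum t_i\theta_i$ with $t_i\ge0$ and $\sum t_i\le2A|u|$. A basic solution minimizing $\sum t_i$ has at most $n$ non-zero coordinates. Integrating over the box $\prod_i[t_i,t_i+\delta/n_0]$ and then over the tuples gives $\mu^{*n_0}(\mathbb B(u,\delta))\ge c_\delta(1+|u|)^{-N}$. Since $\mu^{*n_0}\le Cm$, (9) follows.

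*Step 2.* Suppose $g_0\ge c$ on $\mathbb B(u_0,2\delta)$, with $\delta\le1$. Then $g_0*m(y)\ge c\,m(\mathbb B(y-u_0,2\delta))$. For large $|y|$ we have $y-u_0\in\mathcal V$, and (9) gives the first claim. Because $m*m\le Cm$, we also have, for every $y'$,
$$g_0*m(y)\ge c\,m(\mathbb B(y',\delta))\ m(\mathbb B(y-u_0-y',\delta)).\tag{10}$$

We next show that
$$m(\mathbb B(y+a,\delta))\le C(1+|a|)^N\,g_0*m(y),\qquad a\in\mathbb R^n.\tag{11}$$
Put $s=(1+|a|+|u_0|)/(\eta|y|)$. If $s>\frac12$, then $|y|\le C(1+|a|)$, and (11) follows from the first claim since $m$ is finite.

If $s\le\frac12$, take $y'=(1-s)(y+a)$. Then $y-u_0-y'=sy-(1-s)a-u_0$ lies in $\mathcal V$ and has norm at most $C(1+|a|)$. Since $f$ is non-increasing on $[0,\infty)$, rescaling the sizes gives $m(\tau E)\ge\tau^nm(E)$ for Borel sets $E$ and $0<\tau\le1$. Hence $m(\mathbb B(y',\delta))\ge2^{-n}m(\mathbb B(y+a,\delta))$. Now (9) and (10) give (11).

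To obtain the second claim, cover $\mathbb R^n$ by the balls $\mathbb B(y+a,\delta)$ with $a$ in a lattice, and sum using (11). ∎

*Proof of Theorem 4.* By (5) and (8), $|\nabla p|\le C|\nabla q|*m$, and $p$ is comparable to $q*m$. Apply Lemma 7 with $(g,g_0)$ equal to $(\mathbf 1_{\mathbb B(0,1)},q)$, $(q,\mathbf 1_{\mathbb B(0,1)})$ and $(|\nabla q|,q)$. ∎

The next lemma says that, whatever the observation, the large shocks are few and far from linearly dependent.

**Lemma 8.** *For $y/|y|\in V$, $|y|\ge C$, $\rho\ge1$ and $D\ge0$,*
$$E_y\big(\#\Pi+|Y^0|\big)\le C,\qquad P_y\big(\operatorname{sep}(\Pi_\rho)\le D\big)\le C(1+D)^{N'}\rho^{-\alpha}.$$

*Proof.* By (6) and (8), $p(y)E_y\#\Pi=p*\mu(y)\le Cp(y)$. By (8) and Lemma 7, $p(y)E_y|Y^0|\le C\,(|\cdot|\,q)*m(y)\le Cp(y)$.

If $\operatorname{sep}(\Pi_\rho)\le D$, then some subset of $\Pi_\rho$ with at most $n+1$ elements has separation at most $D$. Put $q_D(u)=\sup_{|u'-u|\le D}q(u')$. Count these subsets by (6), and apply Lemma 6 with $g(u)=p(y-u)$ and $\bar g(u)=C\,q_D*m(y-u)$. With (8), this gives
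$$p(y)P_y\big(\operatorname{sep}(\Pi_\rho)\le D\big)\le C\rho^{-\alpha}\,q_D*m(y).$$
Since $[q_D]\le(1+D)^{N'}[q]$, Lemma 7 completes the proof. ∎

For a significant explanation $\omega$, put
$$R_\omega=R+|e|,\qquad T_\omega=R_\omega^{\kappa-1},\qquad P^\omega=\frac1{p_F(y)}\int_{y+F}p(u)P_u\,du.$$
Under $P^\omega$, the vector $X$ has the law of the conditioned copy $(Y',W')$ in the forecast. Define the event
$$\mathcal A_\omega=\{|Y|\le T_\omega,\ \Pi_{T_\omega}=\emptyset\}.$$

**Lemma 9.** *We have $p_F\le C$, uniformly in $F$. If $R\ge C$, $y/|y|\in V$ and $\omega$ is significant, then*
$$p_F(y)\ge cR_\omega^{-N},\qquad P^\omega(\mathcal A_\omega^c)\le CR_\omega^{-N-1},\qquad P^\omega(|X|>T_\omega)\le C'R_\omega^{-N-1}.$$

*Proof.* The characteristic function of the projection of $Y$ on $F^\perp$ is bounded in modulus by $e^{-c|s|^\alpha}$. So $p_F\le C$ almost everywhere. The bound holds everywhere because $p_F$ is lower semicontinuous, by Fatou's lemma.

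For the lower bound, let $V'\subset S^{n-1}\cap\mathcal K$ be a compact neighbourhood of $V$ in the sphere. Put $\tau=AR_\omega/|y|$, where $A$ is a large constant. By (3), $|y|\ge z_1\ell_1\ge R_\omega^\kappa$, so $\tau\le1$ once $R\ge A$.

The unit ball of $y+F$ centred at $\tau y+(1-\tau)e$ lies within $R_\omega$ of $\tau y$. For large $A$, its points therefore have directions in $V'$ and norms comparable to $R_\omega$. By (8) and Lemma 7 for $V'$, we have $p\ge cR_\omega^{-N}$ on this ball. The lower bound follows.

For $T\ge1$, formula (6) with $k=1$ gives
$$\int_{y+F}p(u)P_u(\Pi_T\ne\emptyset)\,du\le\int_{|\xi|>T}p_F(y-\xi)\,\mu(d\xi)\le CT^{-\alpha}.$$
Next, write $X$ in law as $X_1+X_2$ with i.i.d. stable summands. If $|X|>T$, one summand has norm above $T/2$. The $Y$-part of the other, projected on $F^\perp$, has density at most $C$. Hence, for almost every $e\in F^\perp$,
$$\int_{e+F}p(u)P_u(|X|>T)\,du\le CP(|X_1|>T/2)\le C'T^{-\alpha}.$$
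The left side is lower semicontinuous in $e$, by weak continuity and Fatou's lemma, so the bound holds for all $e$. The same argument applies to $|Y|>T$, with a constant depending only on the law of $Y$.

Finally, divide by $p_F(y)$ and use $T_\omega^{-\alpha}=R_\omega^{-2N-1}$. ∎

## 5. Proof of Theorem 1

Put $\Lambda=(2\kappa N'+1)/\alpha$ and $L=5\Lambda^n/\alpha$. We work under $P_y$.

Call $S\subset\Pi$ *good* if its patterns form some $\omega\in\Omega_y$, $|Y_{-S}|\le T_\omega$, and no shock outside $S$ is larger than $T_\omega$. Let $G$ be the event that a good set exists.

**Step 1. There is at most one good set.** The sizes in a good set are $t=z-\Theta^+Y_{-S}$. By (3) and significance,
$$|t_i-z_i|\le T_\omega/\ell_i\le z_i/R_\omega.\tag{12}$$
Thus $t_i\ge R_\omega^\kappa/2>T_\omega\ge1$, and so $S=\Pi_{T_\omega}$. Any two good sets are therefore nested, and by minimality they are equal.

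**Step 2. The law of $W$ on $G$.** Let $\psi:\mathbb R^h\to[0,1]$ be Borel. By Step 1, (6) and (7),
$$p(y)E_y[\psi(W);G]=\int_{\Omega_y}\lambda_y\,E^\omega\Big[\psi(Bz+W-B\Theta^+Y)\prod_i(t_i/z_i)^{-1-\alpha};\ \mathcal A_\omega\Big]dM,$$
where $t=z-\Theta^+Y$. By (12) and Lemma 9, dropping the product and the restriction to $\mathcal A_\omega$ changes each expectation by at most $C/R$.

Taking $\psi=1$ gives $Q_R(y)\le2p(y)$ for $R\ge C$. Then, for every $\psi$,
$$\Big|E_y[\psi(W);G]-\frac1{p(y)}\int_{\Omega_y}\lambda_y\,E^\omega\psi(Bz+W-B\Theta^+Y)\,dM\Big|\le\frac CR.\tag{13}$$
It remains to bound $P_y(G^c)$.

**Step 3. With high probability, some set of shocks is significant.** Put $\rho_0=R^{2/\alpha}\ge R$ and $\rho_{j+1}=\rho_j^\Lambda$. By Lemma 8, the following hold together with probability at least $1-C/R$:

* $\#\Pi+|Y^0|\le R$;
* $\operatorname{sep}(\Pi_{\rho_0})>0$, so that $\#\Pi_{\rho_0}\le n$;
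* $\operatorname{sep}(\Pi_{\rho_{j+1}})>2(2\rho_j^2)^\kappa$ for $0\le j\le n$.

Assume that they hold. One of the $n+1$ intervals $(\rho_j,\rho_{j+1}]$ then contains no shock size. For this $j$, let $S=\Pi_{\rho_j}=\Pi_{\rho_{j+1}}$. We have
$$|Y_{-S}|\le|Y^0|+\rho_j\#\Pi\le\rho_j^2<|y|.$$
So $S$ is non-empty, and its patterns form an explanation $\omega$ with $|e|\le\rho_j^2$.

By the separation bound, $t_i\ell_i>2(2\rho_j^2)^\kappa$. By (3), $|z_i-t_i|\ell_i\le\rho_j^2\le t_i\ell_i/2$. Therefore
$$t_i\ge z_i/2,\qquad z_i\ell_i\ge(2\rho_j^2)^\kappa\ge(R+|e|)^\kappa.$$
In particular, $\omega$ is significant.

**Step 4. Passing to a minimal set.** Choose $S'\subset S$ whose patterns form a minimal significant explanation $\omega'$, with coefficients $z'$ and residual $e'$. Extend $z'$ by zeros. Then $y=\Theta z'+e'$, so $z=z'+\Theta^+e'$. Since $z_i\ell_i\ge1$, each shock of $S'$ satisfies
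$$z_i'\le z_i+|e'|/\ell_i\le(1+|e'|)z_i\le2R_{\omega'}t_i.$$

Call a set of shocks a *candidate* if its patterns form some $\omega\in\Omega_y$ and its sizes satisfy $t_i\ge z_i/(2R_\omega)$. We have shown that a candidate exists with probability at least $1-C/R$.

For a candidate, $\prod_if(t_i)\le(2R_\omega)^N\prod_iz_i^{-1-\alpha}$. By (6), (7) and Lemma 9, the expected number of candidates that are not good is at most
$$\frac1{p(y)}\int_{\Omega_y}\lambda_y\,(2R_\omega)^N\,P^\omega(\mathcal A_\omega^c)\,dM\le\frac{C\,Q_R(y)}{R\,p(y)}\le\frac CR.$$
Hence $P_y(G^c)\le C/R$.

**Step 5. Conclusion.** We may now drop $G$ from (13). Taking $\psi=1$ gives $|Q_R(y)/p(y)-1|\le C/R$. General $\psi$ then gives the total variation bound.

By Lemma 9, $|(Y',W')|\le T_\omega$ with probability at least $1-C'/R$. On that event, $|(\Theta^+Y')_i|\le z_i/R$ and $|W'|\le R_\omega^{\kappa}/R\le|y|/R$. This proves (4). ∎

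## 6. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* Let $V$ be a compact neighbourhood of $v/|v|$ in $S^{n-1}\cap\mathcal K$. Put $y=xv+a$ and fix a large $R\ge|a|$. We claim that
$$x^{r(1+\alpha)}\lambda_y\mathbf 1_{\Omega_y}\to\lambda\mathbf 1_{\Omega(v)}\qquad\text{in }L^1(M).\tag{14}$$

*Pointwise convergence.* Fix an explanation $\omega$ with $k$ patterns.

* If $v\notin F$, then $|e|$ grows linearly in $x$, so $\omega$ is eventually not significant.
* If $v=\Theta\zeta$ and some $\zeta_i\le0$, then $z_i\ell_i\le|a|$ by (3), so $\omega$ is never significant.
* If $v=\Theta\zeta$ with all $\zeta_i>0$, then $e$ does not depend on $x$, and $\omega$ is eventually significant. It is eventually minimal, by the first case applied to its sub-tuples. Moreover $p_F(y)=p_F(a)$ and $z/x\to\zeta$.

In the third case, $k\ge r$ almost everywhere, by the definition of rank. The terms with $k>r$ vanish in the limit. This gives convergence almost everywhere. If $\sigma$ has finite support, (14) follows, because the functions depend only on $\Theta$, which takes finitely many values.

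*Domination under (D).* In this part constants may depend on $v$ and $a$. Let $\Delta(\omega)$ be the least distance from $v$ to the span of at most $r-1$ of the $\theta_i$. By (D), $\Delta^{-r(1+\alpha)}\in L^1(M)$.

Let $\omega\in\Omega_y$. Order the vectors $\xi_i=z_i\theta_i$ so that, among $\xi_j,\dots,\xi_k$, the vector $\xi_j$ is the farthest from $F_{j-1}=\operatorname{span}(\xi_1,\dots,\xi_{j-1})$. Call this distance $D_j$. Then
$$\prod_jD_j=\operatorname{vol}\Theta\prod_jz_j,\qquad z_j\ge D_j\ge z_j\ell_j\ge R_\omega.$$
Since $p_F\le C$, it follows that $\lambda_y\le C\prod_jD_j^{-1-\alpha}$. From $xv=\sum_i\xi_i+e-a$ we get
$$x\operatorname{dist}(v,F_{j-1})\le(n+1)D_j.$$

If $k\ge r$, then $D_1,\dots,D_r\ge cx\Delta$ and the other $D_j$ are at least $1$. So $\lambda_y\le C(x\Delta)^{-r(1+\alpha)}$.

If $k<r$, then $D_1\ge cx$ gives $\lambda_y\le Cx^{-1-\alpha}$. Also, since $\kappa\ge r$,
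$$x\Delta\le|e|+|a|\le R_\omega\le|y|^{1/\kappa}\le Cx^{1/r}.$$
Thus $(x\Delta)^r\le Cx$, and again $\lambda_y\le C(x\Delta)^{-r(1+\alpha)}$. Dominated convergence proves (14).

*Conclusion.* By Carathéodory's theorem and the minimality of $r$, we have $M(\Omega(v))>0$. On $\Omega(v)$, Lemma 9 gives $p_F(a)>0$. So $\int_{\Omega(v)}\lambda\,dM\in(0,\infty)$, and by (14) it is the limit of $x^{r(1+\alpha)}Q_R(y)$.

By (14) again, the law of $\omega$ in the forecast converges in total variation to the normalization of $\lambda\,dM$. On $\Omega(v)$ we have $y+F=a+F$ and $Bz=xB\zeta+B\Theta^+a$. Hence the total variation distance between $K_y^R$ and the law in Theorem 2 tends to zero. Apply Theorem 1, let $x\to\infty$, and then let $R\to\infty$. ∎

*Proof of Corollary 3.* The measure $\sigma$ is purely atomic, and its masses $s_i$ satisfy $\sum_i s_i^\eta<\infty$ for every $\eta>0$. Let $F_0$ be the span of the given $k$ atoms.

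For a $(k-1)$-tuple $I$ of atoms, let $s_I$ be the product of their masses. Choose a unit vector $u_I\in F_0$ orthogonal to their span. The integral in (D), with $r=k$, is at most
$$\Phi(v)=\sum_Is_I|u_I\cdot v|^{-k(1+\alpha)}.$$
Take $0<\eta<1/(k(1+\alpha))$. By subadditivity of $s\mapsto s^\eta$, the integral of $\Phi^\eta$ over the unit ball of $F_0$ is at most $C\sum_Is_I^\eta<\infty$.

Thus $\Phi(v)<\infty$ for almost every $v\in F_0$. Such a $v$ lies in no span of $k-1$ atoms. If it belongs to the given cone, it therefore has rank $k$ and satisfies (D).

Finally, every non-zero point of $\mathcal K$ has rank at most $n$. So, up to a null set, $\mathcal K$ is covered by the countably many cones generated by $n$ linearly independent atoms. ∎

## 7. Two examples

**Aggregated anticipative AR(1).** In (1), take symmetric innovations and $d_{j,k}=\pi_j\varphi_j^k\mathbf 1_{k\ge0}$, with $\pi_j>0$ and distinct $\varphi_j\in(0,1)$. Let $\tau_j$ be independent non-negative integer variables with $P(\tau_j\ge l)=\varphi_j^{\alpha l}$. Define the bubble paths
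$$\mathsf b_j=\big(\varphi_j^{-l}\mathbf 1_{l\le\tau_j}\big)_{1\le l\le h}.$$
Observe $(Z_{-1},Z_0)=x(\varphi,1)$ and let $x\to\infty$. If $\varphi=\varphi_j$, Theorem 2 gives $W/x\Rightarrow\mathsf b_j$. This is the exact-conditioning form of [F1, Proposition 4.2].

For any other $\varphi$, small neighbourhoods of the observed direction have no spectral mass, and (2) says nothing. Theorem 2 applies with $r=2$. The atoms of $\sigma$ lie along $\pm u_j$, where $u_0=(1,0)$ and $u_j=(\varphi_j,1)$. Their masses are proportional to $g_j|u_j|^\alpha$, where $g_0=\sum_j\pi_j^\alpha$ and $g_j=\pi_j^\alpha/(1-\varphi_j^\alpha)$.

Expanding $(\varphi,1)$ in each pair of the $u_j$ shows that $W/x$ converges in law to the following mixture.

| Future path | Unnormalized weight |
|---|---|
| $\mathsf b_j$, for $1\le j\le J$ | $g_0g_j\lvert\varphi-\varphi_j\rvert^{-1-\alpha}$ |
| $\dfrac{(\varphi-\varphi_j)\mathsf b_i+(\varphi_i-\varphi)\mathsf b_j}{\varphi_i-\varphi_j}$, for $1\le i<j\le J$ | $\dfrac{g_ig_j\lvert\varphi_i-\varphi_j\rvert^{1+2\alpha}}{\lvert(\varphi-\varphi_i)(\varphi-\varphi_j)\rvert^{1+\alpha}}$ |

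The second row describes two simultaneous bubbles that crash at independent times.

**Condition (D) cannot simply be dropped.** Take $n=2$ and the symmetric anticipative AR(2) with coefficients $d_k=\sum_{i=0}^k\varphi^{k+i}$ for $k\ge0$, where $0<\varphi<1$. Since $d_{k+1}-\varphi d_k=\varphi^{2k+2}$, the vector $v=(\varphi,1)$ has rank 2.

The atom along $(d_{k+1},d_k)$ has mass of order $\varphi^{\alpha k}$ and makes an angle of order $\varphi^k$ with $v$. Choose $k$ so that $\varphi^k$ is comparable to a small multiple of $1/x$. Theorem 4 gives
$$p(xv)\ge c\,\mu(\mathbb B(xv,1))\ge c\,x^{-1-2\alpha},$$
which is much larger than $x^{-2(1+\alpha)}$. So the conclusion of Theorem 2 fails on this ray. Theorem 1 still applies to it.

## 8. Proof of Proposition 5

Let $\nu$ be the Lévy measure of $Y$, so that $\nu\{\|\xi\|>x\}=c_0x^{-\alpha}$ with $c_0>0$. In the Lévy–Itô decomposition of $X$, let $\mathcal N_x$ count the jumps whose $Y$-part has norm above $x$. Put
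$$I=\mathbf 1\{\|Y\|>x\},\qquad\epsilon_x=E\min(1,\|Y\|/x).$$
Then $\epsilon_x\ge P(\|Y\|>x)\ge cx^{-\alpha}$.

By the Mecke formula, $E[\mathcal N_x\psi(X)]=c_0x^{-\alpha}E\psi(x\Xi+X')$ for bounded Borel $\psi$. It therefore suffices to prove $E|\mathcal N_x-I|\le Cx^{-\alpha}\epsilon_x$.

For $0<\delta<1$,
$$|\mathcal N_x-I|\le\mathcal N_x(\mathcal N_x-1)+\mathcal N_x(1-I)+(\mathcal N_{\delta x}-\mathcal N_x)I+I\,\mathbf 1\{\mathcal N_{\delta x}=0\}.$$
The first term has mean $c_0^2x^{-2\alpha}$. By the Mecke formula and the triangle inequality, the second and third terms together have mean at most
$$E\,\nu\big\{\xi:\max(\delta x,x-\|Y\|)<\|\xi\|\le x+\|Y\|\big\}\le C_\delta x^{-\alpha}\epsilon_x.$$

For the fourth term we use Bennett's inequality [Ho]. If a real infinitely divisible variable $U$ has variance $s^2$ and jumps bounded in modulus by $b$, then
$$P(|U-EU|>u)\le2\big(\mathrm e\,s^2/(bu)\big)^{u/b}.$$
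Remove from $Y$ its jumps of norm above $\delta x$. Each coordinate then has mean $o(x)$, variance $O(x^{2-\alpha})$ and jumps bounded by $C\delta x$. For a small fixed $\delta$, the fourth term therefore has mean $O(x^{-2\alpha})$. This proves the bound. The stated orders follow because $P(\|Y\|>x)$ is of order $x^{-\alpha}$.

For sharpness, take $n=1$ and $Y$ symmetric. The first coordinate of $x\Xi+X'$ lies in $[-x,x]$ with probability at least $cE[|Y|/x;\,|Y|\le x]$, which has the same order as $\epsilon_x$. The conditional law gives this event probability zero. ∎
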